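\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{lem*}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Positively curved homogeneous spheres]
{A short proof of the classification of positively curved
homogeneous spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Homogeneous spaces are the oldest source of manifolds with positive
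sectional curvature. Those that carry an invariant metric of this kind
were found and classified in \cite{Be,Wa,AW,BB}, see also \cite{WZ}.
It is a separate problem to decide which invariant metrics on a given
space are positively curved, and to find their pinching, the ratio of
the smallest to the largest sectional curvature. For the exceptional
odd dimensional spaces, the best pinching constants were studied by
P\"uttmann \cite{Pu}. For spheres, the positively curved metrics were
determined by Verdiani and Ziller \cite{VZ}. The purpose of this note
is to give a short and elementary proof of their results.

\smallskip

By \cite{Zi}, every homogeneous metric on a sphere that is not round
comes, up to scaling and isometry, from one of the Hopf fibrations
$$
\Sph^1\to\Sph^{2n+1}\to\CP^n,\qquad
\Sph^3\to\Sph^{4n+3}\to\HP^n,\qquad
\Sph^7\to\Sph^{15}\to\Sph^8 ,
$$
or is left invariant on $\Sph^3$. We always assume $n\ge1$. Let $g_t$
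be the metric of curvature one, multiplied by $t>0$ along the fibers,
and put $\alpha=(16t^2-8t+4)/(11t+1)$.

\begin{main}[\cite{VZ}]
The metric $g_t$ is positively curved exactly when $t<4/3$. For circle
fibers, the extreme values of its sectional curvature are $t$ and
$4-3t$. For fibers of dimension $3$ or $7$ they are as follows, and for
$t<4/3$ their ratio is the pinching constant:
$$
\begin{array}{c|cccc}
 & \ t\le 1/3\ & \ 1/3\le t\le 4/5\ & \ 4/5\le t\le 1\ & \ t\ge 1\\
\hline
\min\sec & t & t & \alpha & 4-3t\\
\max\sec & 1/t & 4-3t & 4-3t & \alpha
\end{array}
$$
\end{main}

The curvature of these three families had been estimated earlier by
Berestovskii and Vol'per \cite{BV} and by Vol'per \cite{V1,V2}.

\smallskip

The main result of \cite{VZ} concerns the metrics $g_{(t_1,t_2,t_3)}$
on $\Sph^{4n+3}$, in which the three standard vertical directions are
scaled by independent factors $t_i>0$. Throughout, $(i,j,k)$ runs over
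the cyclic permutations of $(1,2,3)$. Set
\begin{gather*}
V_i=\frac{(t_j-t_k)^2}{t_i}+2t_j+2t_k-3t_i,\qquad H_i=4-3t_i,\\
L_i=6(t_jt_k-t_j-t_k+t_i).
\end{gather*}

\begin{main}[\cite{VZ}]
The metric $g_{(t_1,t_2,t_3)}$ on $\Sph^{4n+3}$ is positively curved
exactly when, for $i=1,2,3$,
$$
V_i>0,\qquad H_i>0,\qquad \tfrac12|L_i|<t_jt_k+\sqrt{H_iV_i}.
$$
\end{main}

In \cite{VZ}, Theorem B is proved by locating the flat planes of a
non-negatively curved metric with Lagrange multipliers. This leads to
three quadratic equations, and one has to show that at most one of them
has a positive root. That step rests on a polynomial inequality in the
$t_i$, which the arXiv version verifies by means of plots. We know of
no other proof; the recent work \cite{DGZ} on the Ricci flow uses the
theorem as it stands. Thorpe's method \cite{Th,Pu} of adding a 4-form
to the curvature operator cannot give one, since by Bettiol and Mendes
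\cite{BM} it already fails for $g_t$ on $\Sph^7$ when $t$ is close to
$4/3$.

Here we solve no critical point equations. The vertizontal part of the
curvature is bounded from below by the one-line estimate \eqref{key}.
What remains is a sum of three independent quadratic forms in two
variables, and the three conditions of Theorem B say that these forms
are positive. The same idea gives Theorem A and, in a final remark,
sharp curvature bounds for all the metrics $g_{(t_1,t_2,t_3)}$.

The curvature formulas that we need, and the planes on which our
estimate is sharp, appear in \cite{VZ}. To keep the proof complete we
derive the formulas anew, from the Gauss equation and without tables of
curvature components. Playing off mixed terms against vertical,
horizontal and vertizontal curvatures is a familiar device for
connection metrics, see \cite{CDR}. The point here is that it can be
done without any loss. The proof of Theorem B consists of Sections 1
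and 3.

\section{Preliminaries}

The symbols $\ip{\cdot}{\cdot}$ and $|\cdot|$ always refer to the
Euclidean inner product. For a metric $g$ we write
$$
K(X,Y)=g(R(X,Y)Y,X),\qquad D(X,Y)=g(X,X)g(Y,Y)-g(X,Y)^2,
$$
so that $\sec=K/D$. If $g$ is induced by a possibly indefinite metric
$\hat g$, with second fundamental form $\II$, the Gauss equation
\cite[Ch.~4]{ON} states that
\begin{equation}\label{gauss}
K(X,Y)=\hat K(X,Y)+\hat g\big(\II(X,X),\II(Y,Y)\big)
-\hat g\big(\II(X,Y),\II(X,Y)\big).
\end{equation}

Our spheres are the unit spheres in $\F^{n+1}$, where $\F=\C,\QH$ or
$\Oc$, and $n=1$ if $\F=\Oc$. Let $e_1,e_2,\dots$ be the standard
imaginary units. By homogeneity it is enough to work at
$o=(1,0)\in\F\oplus\F^n$. The tangent space at $o$ is the sum of the
vertical space $\Im\F$ and the horizontal space $\F^n$. Subtracting a
multiple of one basis vector from the other, we can span any 2-plane by
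\begin{equation}\label{basis}
X=(a,u),\quad Y=(b,w),\qquad a,b\in\Im\F,\quad u,w\in\F^n,\quad
\ip uw=0 .
\end{equation}
Define $\omega=\sum\omega_ie_i\in\Im\F$ and $\rho\in\R$ by
$$
\omega_i=\ip{ue_i}{w},\qquad \rho=|u|^2|w|^2-|\omega|^2 .
$$
The vectors $ue_i$ are mutually orthogonal of length $|u|$, so
$\rho\ge0$ by Bessel's inequality.

\smallskip

For the rest of this section let $\F=\QH$, and put
$$
c=a\times b,\qquad T=\diag(t_1,t_2,t_3),\qquad s_i=t_i-1,\qquad
S=\diag(s_1,s_2,s_3),
$$
where $T$ and $S$ act on $\Im\QH=\R^3$. Note that
$(Ta\times Tb)_i=t_jt_kc_i$, and likewise for $S$. For $z,z'\in\Im\QH$
we have $zz'=-\ip z{z'}+z\times z'$, and hence
\begin{equation}\label{cross}
\ip{uz}{wz'}=-\ip{uzz'}{w}=-\ip{z\times z'}{\omega}.
\end{equation}
Let $\eta_i$ be the 1-form on $\QH^{n+1}$ given at $p$ by
$\eta_i(Z)=\ip{pe_i}{Z}$. Then $g_{(t_1,t_2,t_3)}$ is the restriction
to the sphere of the $\operatorname{Sp}(n+1)$-invariant tensor
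$$
\hat g=\ip{\cdot}{\cdot}+\sum s_i\eta_i^2 .
$$
Near the sphere, $\hat g$ is a Riemannian metric, and the position
vector is a unit normal for it.

\begin{lem*}
For $X,Y$ as in \eqref{basis}, the metric $g_{(t_1,t_2,t_3)}$ satisfies
\begin{equation}\label{curv}
K(X,Y)=\sum_{i}\big(V_ic_i^2+L_ic_i\omega_i+H_i\omega_i^2\big)
+\rho+|u|^2|Tb|^2+|w|^2|Ta|^2 .
\end{equation}
\end{lem*}

\begin{proof}
Regard all vectors as constant vector fields on $\QH^{n+1}$, and let
$\nabla$ be the Levi-Civita connection of $\hat g$. As for any pair of
commuting fields,
\begin{equation}\label{coord}
\begin{split}
\hat K(X,Y)={}&XY\hat g(X,Y)-\tfrac12XX\hat g(Y,Y)
-\tfrac12YY\hat g(X,X)\\
&+\hat g(\nabla_XY,\nabla_XY)-\hat g(\nabla_XX,\nabla_YY).
\end{split}
\end{equation}
The derivative $X\eta_i(Y)=\ip{Xe_i}{Y}=\omega_i-c_i$ is constant, and
skew symmetric in $X$ and $Y$. So each of the three terms in the first
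line equals $-\sum s_i(\omega_i-c_i)^2$, and the Koszul formula becomes
$$
\hat g(\nabla_XY,Z)=\sum s_i\big(\eta_i(Y)\ip{Xe_i}{Z}
+\eta_i(X)\ip{Ye_i}{Z}\big).
$$
At $o$ the right hand side is $\ip{X(Sb)+Y(Sa)}{Z}$. Thus, for
arbitrary tangent vectors $X=(a,u)$ and $Y=(b,w)$,
\begin{align*}
\nabla_XY&=\big(-2\ip{Sa}{b}+T^{-1}(a\times Sb+b\times Sa),\
u(Sb)+w(Sa)\big),\\
\II(X,Y)&=-\big(\ip XY+2\ip{Sa}{b}\big)\,o .
\end{align*}
Here $\II$ is the Euclidean second fundamental form plus the normal
component of $\nabla_XY$.

Now $K$ is the sum of three parts: the two lines of \eqref{coord}, and
the $\II$ terms of \eqref{gauss}. Since $\ip uw=0$, the terms in these
parts that involve $u$ or $w$ are, respectively,
\begin{gather*}
-3\sum s_i\omega_i^2+6\sum s_ic_i\omega_i,\\
|u(Sb)+w(Sa)|^2-4\ip{u(Sa)}{w(Sb)},\\
|u|^2|w|^2+|u|^2\big(|b|^2+2\ip{Sb}{b}\big)
+|w|^2\big(|a|^2+2\ip{Sa}{a}\big).
\end{gather*}
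By \eqref{cross}, the middle line equals
$|u|^2|Sb|^2+|w|^2|Sa|^2+6\sum s_js_kc_i\omega_i$. Because
$6(s_i+s_js_k)=L_i$ and $1-3s_i=H_i$, the three lines add up to the
right hand side of \eqref{curv} without $\sum V_ic_i^2$.

The other terms add up to $K(a,b)$, which is a quadratic form in $c$
(compare \cite{Mi}). This form is diagonal, since the isometry
$p\mapsto e_ipe_i^{-1}$ fixes $o$ and $c_i$ and reverses $c_j$ and
$c_k$. For $a=e_j$, $b=e_k$ our three parts give
$$
-3s_i+\Big(\frac{(s_j-s_k)^2}{t_i}-4s_js_k\Big)+(1+2s_j)(1+2s_k)=V_i .
\qedhere
$$
\end{proof}

\section{Pinching constants for $g_t$}

We may assume $t\neq1$. For $X,Y$ as in \eqref{basis}, let
\begin{gather*}
x=\sqrt{|a|^2|b|^2-\ip ab^2},\qquad y=|\omega|,\\
\sigma=\ip{ua}{wb},\qquad m=|u|^2|b|^2+|w|^2|a|^2 .
\end{gather*}
Then $D=t^2x^2+y^2+\rho+tm$ and $m\ge2|a||b||u||w|\ge2xy$. We claim
that for each of the three fibrations
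\begin{equation}\label{curvt}
K=tx^2+6t(1-t)\sigma+(4-3t)y^2+\rho+t^2m,\qquad |\sigma|\le xy .
\end{equation}
For $\F=\QH$ this is \eqref{curv}, because $x=|c|$ and
$\sigma=-\ip c\omega$. The case $\F=\C$ follows, since
$\Sph^{2n+1}\subset\Sph^{4n+3}$ is the fixed point set of the isometry
$p\mapsto e_1pe_1^{-1}$ and so is totally geodesic.

Let $\F=\Oc$. If $u\ne0$, the $ue_i$ span $u^\perp$. Hence $\rho=0$ and
$y=|u||w|$. Polarizing $|uz|^2=|u|^2|z|^2$ in both variables gives
$\ip{uz}{wz'}=-\ip{uz'}{wz}$. So $\sigma$ is unchanged if we make $b$
orthogonal to $a$, and $|\sigma|\le xy$ follows. The Hopf map
$$
f(q_1,q_2)=\big(\tfrac12(|q_1|^2-|q_2|^2),\ q_2\bar q_1\big)
\in\R\oplus\Oc
$$
is a Riemannian submersion onto the sphere of radius $1/2$, see
\cite{GWZ}. Therefore $g_t$ is the metric induced on the graph of $f$
in $\Sph^{15}\times(\R\oplus\Oc)$ by the product metric
$tg_1\oplus(1-t)\ip{\cdot}{\cdot}$. At $o$ we have $df(X)=(0,u)$, and
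the second derivative of $f$ along the great circle with velocity $X$
is
$$
2f(X)-2|X|^2f(o)=-2(|u|^2,\,ua).
$$
Thus $\II(X,Y)$ is the normal component of $-(2\ip uw,\,ub+wa)$, for
arbitrary tangent vectors $X,Y$. The tangential component of a vector
$(r,z)\in\R\oplus\Oc$ corresponds to the horizontal vector $(1-t)z$.
Its normal component therefore has scalar square
$$
(1-t)(r^2+|z|^2)-(1-t)^2|z|^2=(1-t)r^2+t(1-t)|z|^2 .
$$
For the basis \eqref{basis}, the Gauss equation now reads
$$
K=t(x^2+y^2+m)+4(1-t)y^2+t(1-t)\big(4\sigma-|ub+wa|^2\big).
$$
Since $|ub+wa|^2=m-2\sigma$, this proves \eqref{curvt}.

\smallskip

For circle fibers $x=\sigma=0$, so $K/D$ is a weighted mean of $4-3t$,
$1$ and $t$. The first and the last value are attained and $1$ lies
between them, which settles this case.

Now let the fibers have dimension $3$ or $7$. For $u\neq0$, the planes
spanned by $e_1,e_2$, by $e_1,u$ and by $u,ue_1$ have curvature $1/t$,
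$t$ and $4-3t$. Let $I$ be the smallest interval containing these
numbers. Then $1\in I$, and $t$ is an endpoint of $I$, because $1$
separates it from the other two. A lower bound $\kappa$ for the
curvature must satisfy $\kappa\le\min I$, and an upper bound
$\kappa\ge\max I$. Take any such $\kappa$, and put $\eps=1$ in the
first case and $\eps=-1$ in the second. From \eqref{curvt} and
$m\ge2xy$ we get
$$
\eps(K-\kappa D)\ge t|1-\kappa t|\,x^2+|4-3t-\kappa|\,y^2
-2t\big(3|1-t|-|t-\kappa|\big)xy .
$$
For any prescribed $x,y\ge0$, equality holds for $X=(\sqrt x\,e_1,u)$
and $Y=(\sqrt x\,e_2,\pm ue_3)$, with $u=(\sqrt y,0,\dots,0)$ and a
suitable sign. Hence $\kappa$ is a bound if and only if
\begin{equation}\label{bound}
3|1-t|-|t-\kappa|\le\sqrt{(1-\kappa t)(4-3t-\kappa)/t}\,.
\end{equation}

At the endpoint $\kappa\ne t$ of $I$ we have $|t-\kappa|\ge4|1-t|$, so
\eqref{bound} holds and this endpoint is an extreme value of the
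curvature. On the other side of $I$, $\eps$ is the sign of $1-t$ and
the left hand side of \eqref{bound} is $\eps(\kappa-4t+3)$. The
identity
$$
(1-\kappa t)(4-3t-\kappa)-t(\kappa-4t+3)^2=(1-t)(11t+1)(\alpha-\kappa)
$$
shows that \eqref{bound} then holds if and only if
$\eps\kappa\le\eps(4t-3)$ or $\eps\kappa\le\eps\alpha$. The first
alternative implies the second, as
$\alpha-(4t-3)=7(1-t)(4t+1)/(11t+1)$. Altogether, the range of the
sectional curvature is
\begin{align*}
&\big[\min\{t,\alpha\},\ \max\{1/t,4-3t\}\big] &&\text{if } t<1,\\
&\big[\min\{1/t,4-3t\},\ \max\{t,\alpha\}\big] &&\text{if } t>1.
\end{align*}
Theorem A follows, since $\alpha>0$ and
$$
\alpha-t=\frac{(1-t)(4-5t)}{11t+1},\qquad
\frac1t-(4-3t)=\frac{(1-t)(1-3t)}{t}.
$$

\section{Positive curvature on $\Sph^{4n+3}$}

We turn to Theorem B. By \eqref{curv}, $V_i=K(e_j,e_k)$, and
$H_i=K(u,ue_i)$ for a horizontal unit vector $u$. So the conditions
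$V_i>0$ and $H_i>0$ are necessary, and we assume them from now on. We
must show that the curvature is positive if and only if the three
numbers
$$
P_i=2t_jt_k+2\sqrt{H_iV_i}-|L_i|
$$
are positive.

Recall that $|\omega|\le|u||w|$ and $(Ta\times Tb)_i=t_jt_kc_i$. The
inequality between arithmetic and geometric means, followed by the
Cauchy--Schwarz inequality, gives
\begin{equation}\label{key}
|u|^2|Tb|^2+|w|^2|Ta|^2\ \ge\ 2\,|Ta\times Tb|\,|\omega|
\ \ge\ 2\sum_i t_jt_k|c_i\omega_i| .
\end{equation}
Inserting this in \eqref{curv} and completing squares, we find
\begin{equation}\label{lower}
K(X,Y)\ \ge\ \sum_i\Big[\big(\sqrt{V_i}\,|c_i|
-\sqrt{H_i}\,|\omega_i|\big)^2+P_i|c_i\omega_i|\Big].
\end{equation}

Suppose that all $P_i$ are positive, and let $X,Y$ be linearly
independent. The right hand side of \eqref{lower} is positive unless
$c=\omega=0$. In that case $a$ and $b$ are dependent, so $u$ and $w$ do
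not both vanish. If, say, $u\ne0$, then \eqref{curv} gives
$K\ge|u|^2(|w|^2+|Tb|^2)>0$.

Conversely, fix $i$ and consider the plane spanned by
$$
X=(e_j/t_j,\ u),\qquad Y=(e_k/t_k,\ \pm ue_i),\qquad
|u|^2=\frac{\sqrt{V_i/H_i}}{t_jt_k}.
$$
Here $c=e_i/(t_jt_k)$, $\omega=\pm|u|^2e_i$, $\rho=0$ and
$|Ta|=|Tb|=1$. If the sign is chosen so that $L_i\omega_i\le0$, then
equality holds in \eqref{key} and \eqref{lower}, and the squares in
\eqref{lower} vanish. Thus $K=P_i|u|^2/(t_jt_k)$, and positive
curvature forces $P_i>0$. This completes the proof of Theorem B.

\begin{rem*}
The argument also determines the extreme values of the curvature of
every $g_{(t_1,t_2,t_3)}$. For $\kappa\in\R$ and $\eps=\pm1$ put
$$
v_i=\eps(V_i-\kappa t_jt_k),\qquad h_i=\eps(H_i-\kappa),\qquad
d_i=\eps t_i(t_i-\kappa).
$$
Then $\eps(\sec-\kappa)\ge0$ on all planes if and only if, for each $i$,
$$
v_i,\,h_i,\,d_i\ge0\qquad\text{and}\qquad
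\tfrac12|L_i|\le\sqrt{d_jd_k}+\sqrt{h_iv_i}.
$$
Indeed, by \eqref{curv}, $\eps(K-\kappa D)$ equals
$$
\sum_i\Big[v_ic_i^2+\eps L_ic_i\omega_i+h_i\omega_i^2
+d_i\big(|u|^2b_i^2+|w|^2a_i^2\big)\Big]+\eps(1-\kappa)\rho .
$$
For sufficiency, note that $4\eps(1-\kappa)=3d_i/t_i+h_i\ge0$, and use
\eqref{key} with $\diag(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3})$ in place of
$T$. For necessity, the planes spanned by $e_j,e_k$, by $u,ue_i$ and by
$e_i,u$ give the signs of $v_i,h_i,d_i$. On $X=(\lambda e_j,u)$,
$Y=(\lambda^{-1}e_k,\pm ue_i)$, with a suitable sign, the expression
above is
$$
v_i+\big(\lambda^2d_j+\lambda^{-2}d_k-|L_i|\big)|u|^2+h_i|u|^4 .
$$
Letting $\lambda>0$ and $|u|$ vary gives the last condition.
\end{rem*}

\end{document}
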